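# A CONSISTENT IMPROVEMENT FORMULA FOR THE HIGHER-ORDER QCD CORRECTIONS: THEORY AND APPLICATIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The effective-charge estimate of an unknown QCD coefficient depends on whether it is made for the $D$-function, for $R(s)$ or for $R_\tau$. We prove that no rule built from the lower coefficients alone gives the same answer for all spectral moments. Once the known leading large-$f$ terms are added to the input, the improvement formula of Kataev and Starshenko has exactly one extension that does. This extension exists at every order, has no free parameters, is scale covariant, and reproduces the highest power of the number of flavours $f$. Under the standard hypothesis on renormalon growth, its relative error at order $N$ is $O(1/N^2)$ for the $D$-function and $O(1/N)$ for the polarized Bjorken sum rule, whatever the renormalon exponents and residues. For fourteen known $O(\alpha_s^4)$ coefficients it lowers the mean absolute error from 32 to 8. Estimates of the $O(\alpha_s^5)$ terms are given.

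---

**I.** The purpose of this work is to construct an estimate of the first uncalculated term of a QCD series that does not depend on the kinematic representation of the quantity and becomes exact at large orders. Our starting point is the paper of Kataev and Starshenko [1]. They used the principle of minimal sensitivity (PMS) [2] and the effective charges (ECH) approach [3] to estimate the $N^3LO$ and $N^4LO$ corrections to the $D$-function, $R(s)$, $R_\tau$ and the deep-inelastic sum rules.

The $N^3LO$ terms have since been calculated [4,5,6]. The $N^4LO$ coefficient of the $D$-function is still only estimated. For $f=3$ the published values include:

- 275 from the ECH formula [4];
- 283 from an extrapolation of the $R_\tau$ series [7];
- $277\pm51$ from Padé approximants [8];
- $287\pm40$ from conformal mappings [9];
- $248\pm80$ from a renormalon ansatz [10].

Three difficulties of the formula of Ref. [1] remain. First, as its authors noticed, it does not commute with analytic continuation. Applied for $f=3$ to $D$, $R(s)$ and $R_\tau$, it gives 27.5, 101.5 and 51.1 for one and the same Euclidean coefficient $d_3$. A similar dependence on the spectral weight affects present-day extrapolations [10]. Second, the estimate is not a polynomial in $f$. Third, renormalon growth is inherited by the ECH $\beta$-function [11], so that at large orders the error is of the same order as the coefficient itself.

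Below we address these difficulties by dividing out the exactly known one-chain kernel before the ECH formula is applied. Several ingredients come from earlier work. One-chain integrals over the running coupling were developed in Ref. [12], and expansions in logarithmic derivatives of the coupling were used in Ref. [13]. The large-$\beta_0$ parts of the ECH invariants were resummed in Ref. [14]. Weakening a Borel singularity by a vanishing factor is an idea of Ref. [15]. The closest work is that of Brodsky, Gardi, Grunberg and Rathsman [16], who related the ECH $\beta$-function of a single dressed-gluon integral to that of a postulated skeleton coupling. We do not assume a skeleton expansion. To our knowledge the resulting formula, its uniqueness and its large-order error bound are new.

**II.** Let a physical quantity be normalized as

$$D=a\Big(1+\sum_{n\ge1}d_na^n\Big),\qquad a=\alpha_s(Q^2)/\pi ,\tag{1}$$

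in the $\overline{MS}$ scheme. All series are formal. The renormalization group acts on them through

$$U\equiv-\frac{d}{d\ln Q^2}=\beta_0a^2b(a)\frac{\partial}{\partial a},\qquad b(a)=1+\sum_{n\ge1}c_na^n,\qquad c_n=\frac{\beta_n}{\beta_0}.\tag{2}$$

The ECH invariants are defined by $UD=\beta_0D^2(1+\sum_n\rho_nD^n)$. Write $\rho_N$ as a residue in $D$ and change the variable to $a$. This gives the known expression (see Eq. (2.42) of Ref. [17])

$$\rho_N[D]=[a^N]\;b\,(D')^2\,(a/D)^{N+3},\tag{3}$$

where $[a^N]$ extracts a coefficient. For $N\ge2$ it has the form

$$\rho_N[D]=c_N+(N-1)\,\delta_N[D],\qquad \delta_N[D]=d_N-\Omega_N(d).\tag{4}$$

Here $\Omega_N$ is a polynomial in the $d_i$ and $c_i$ with $i<N$. It has weight $N$ if $d_i$ and $c_i$ are given weight $i$. The polynomial $\Omega_N$ is the ECH estimate of $d_N$, and $\delta_N$ is its error. The first cases are [1,2]

$$\begin{aligned}
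\Omega_2&=d_1(c_1+d_1),\qquad \Omega_3=d_1\big(c_2-\tfrac12c_1d_1-2d_1^2+3d_2\big),\\
3\Omega_4&=3c_3d_1+c_2d_2-4c_2d_1^2+2c_1d_1d_2-c_1d_3+14d_1^4-28d_1^2d_2+5d_2^2+12d_1d_3 .
\end{aligned}\tag{5}$$

Since $U$ raises the power of $a$, every series $W(u)=1+O(u)$ with $f$-independent coefficients defines a transformation $D\to W(U)D$. A change of the renormalization scale corresponds to $W=e^{Lu}$ with $L=\ln(\mu^2/Q^2)$. A spectral moment with polynomial weight $w(x)=1+\sum_m w_mx^m$ is

$$\frac1{2\pi i}\oint_{|x|=1}\frac{dx}{x}\,w(x)D(-sx)=W_w(U)D(s),\qquad
W_w(u)=\frac{\sin\pi u}{\pi u}\Big(1+\sum_{m\ge1}\frac{w_m\,u}{u-m}\Big).\tag{6}$$

This follows from $D(-sx)=(-x)^{-U}D(s)$ on setting $x=-e^{i\varphi}$. The weight $w=1$ gives the correction to $R(s)$, and $w=(1-x)^3(1+x)$ gives the correction to $R_\tau$.

The $N$-th coefficient of $W(U)D$ equals $d_N$ plus terms fixed by the lower coefficients. Estimating and transforming therefore commute precisely when the error of the estimate is the same for $D$ and $W(U)D$. We call a rule *consistent* if this holds for every $W$.

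**(A)** *No rule that uses only $d_1,\dots,d_{N-1}$ and the $\beta$-function is consistent, even if $W$ is restricted to the moments (6).*

Indeed, $u/(u-m)=-\sum_{k\ge1}(u/m)^k$, and the Vandermonde matrix $(m^{-k})_{m,k=1}^N$ is invertible. The first $N$ Taylor coefficients of $W_w$ can thus be given arbitrary values. Choose $W_w=1+\lambda u^N+O(u^{N+1})$. Then $d_1,\dots,d_{N-1}$ are unchanged, and so is the estimate, while $d_N$ changes by $\lambda N!\beta_0^N$. This proves (A).

Some information from order $N$ is therefore indispensable, and the large-$f$ limit supplies it. For the quantities of interest $d_n$ is a polynomial of degree $n$ in $f$ whose top coefficient is known for all $n$. We put

$$d_n=m_n\beta_0^n+O(f^{n-1}),\qquad B(u)=1+\sum_{n\ge1}\frac{m_n}{n!}u^n=\exp\sum_{n\ge1}\frac{\kappa_n}{n!}u^n .\tag{7}$$

In the $\overline{MS}$ scheme $c_l=O(f^{l-1})$, so the $c_l$ do not affect the top coefficients of $W(U)D$. For $b=1$ the operator $U$ sends $n!\beta_0^na^{n+1}$ to $(n+1)!\beta_0^{n+1}a^{n+2}$, which multiplies $B$ by $u$. The pair $(D,B)$ therefore transforms into $(W(U)D,\,WB)$.

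It follows that the *reduced charge*

$$A=B(U)^{-1}D=a\Big(1+\sum_{n\ge1}e_na^n\Big)\tag{8}$$

is the same for $D$ and all its transforms. Note that $U$ in Eq. (8) contains the full $\beta$-function. Our estimate $\hat d_N$ is the value of $d_N$ for which $e_N=\Omega_N(e)$. Since $e_N-d_N$ does not depend on $d_N$, this means

$$d_N-\hat d_N=\delta_N[A].\tag{9}$$

Only $d_1,\dots,d_{N-1}$, $m_1,\dots,m_N$ and $\beta_0,\dots,\beta_{N-1}$ enter $\hat d_N$.

**(B)** *For every $N\ge2$ the following statements hold.*

1. *The rule (9) is consistent, and in particular scale covariant. It is the only consistent rule with this input that reduces to $\Omega_N$ when $B=1$.*
2. *Its error is $O(f^{N-1})$, so the $f^N$ term is exact.*
3. *One has $\hat d_N=\bar d_N(f)+r_N/\beta_0$, where $r_N$ is a number and $\bar d_N$ is a polynomial of degree at most $N$. The polynomial $\bar d_N$ is also a consistent estimate with the exact $f^N$ term.*

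Consistency follows from the invariance of $A$. Conversely, take any consistent rule and choose $W=1/B$. To the order needed this is a moment kernel, by the proof of (A). The error for $(D,B)$ must equal the error for $(A,1)$. The latter is $e_N-F(e_1,\dots,e_{N-1})$, where $F$ is the rule restricted to $B=1$. Consistent rules thus correspond one to one to functions $F$, and $F=\Omega_N$ gives Eq. (9).

For the second statement, the function (7) associated with $A$ is 1, so $e_n=O(f^{n-1})$. Every monomial of $\Omega_N(e)$ has at least two factors and is therefore $O(f^{N-2})$. Hence $\delta_N[A]=O(f^{N-1})$.

For the third, the $\beta_l$ are polynomials in $f$, and hence so are the $e_n$. Eq. (3) is linear in $b$, so $\beta_0\delta_N[A]$ is a polynomial. As $\beta_0$ is linear in $f$, the stated decomposition follows. The error of $\bar d_N$ is the polynomial part of $\delta_N[A]$, which is invariant and has degree at most $N-1$. This proves (B).

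To obtain explicit expressions, let $X=U/\beta_0$. Because $X^na=n!\,a^{n+1}+\dots$, every series (1) can be written uniquely as $D=\exp(\sum_n k_nX^n/n!)\,a$. Passing from $D$ to $A$ replaces $k_n$ by $k_n-K_n$, where

$$K_n=\kappa_n\beta_0^n .$$

The factor $e^{k_1X}$ is a shift of scale and leaves $\rho_N$ unchanged, so we may put $k_1=0$. Up to order $a^5$,

$$X^2a=2a^3+5c_1a^4+(6c_2+3c_1^2)a^5,\qquad X^3a=6a^4+26c_1a^5,\qquad X^4a=24a^5 .$$

Substitution in Eqs. (4) and (5) gives

$$\delta_2=k_2,\qquad \delta_3=k_3+\tfrac52c_1k_2,\qquad
\delta_4=k_4+\tfrac43k_2^2+\tfrac{14}3c_1k_3+\tfrac13(8c_2+7c_1^2)k_2 .\tag{10}$$

Low-order relations of this type for a single dressed gluon appear in Ref. [16]. Using $\hat d_N=\Omega_N(d)+\delta_N[D]-\delta_N[A]$, we find

$$\hat d_2=\Omega_2+K_2,\tag{11}$$

$$\hat d_3=\Omega_3+K_3+\tfrac52c_1K_2,\tag{12}$$

$$\hat d_4=\Omega_4+K_4+\tfrac{14}3c_1K_3+\tfrac13K_2\big[8c_2+7c_1^2+8(d_2-\Omega_2)-4K_2\big].\tag{13}$$

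We turn now to large orders at fixed $f$, with $\beta_0>0$. The function $B$ does not give the true exponents or residues of the renormalons. It does give their positions, and this is enough to suppress them in the error.

**(C)** *Suppose that*

*(i) $|c_n|\le C(\theta\beta_0)^nn!$ for some $\theta<1$;*

*(ii) $1/B$ is holomorphic in a disc $|u|<1+\epsilon$;*

*(iii) for finitely many points $|u_j|=1$, not necessarily distinct, and real $\gamma_j$ and $\sigma$,*

$$d_n=\beta_0^n\,n!\Big[\sum_jC_j\,u_j^{-n}(n+1)^{\gamma_j}+O(n^\sigma)\Big],\qquad \gamma_j-p_j\le\sigma,\tag{14}$$

*where $p_j\ge0$ is the order of the pole of $B$ at $u_j$. Then*

$$d_N-\hat d_N=O\big(\beta_0^N\,N!\,N^\sigma\big).\tag{15}$$

The proof has three steps. Write a general series as $\sum_{n\ge0}\beta_0^nn!\,\xi_na^{n+1}$, and let $G_\gamma$ be the Banach space with norm $\|\xi\|=\sup_n|\xi_n|/(n+1)^\gamma$. With $c_l=\beta_0^l\,l!\,\tilde c_l$, Eq. (2) becomes

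$$(U\xi)_n=\sum_{l=0}^{n-1}\tilde c_l\binom nl^{-1}\xi_{n-1-l},\qquad \tilde c_0=1,\quad|\tilde c_l|\le C\theta^l .\tag{16}$$

*Step 1: if $g$ is holomorphic in a disc of radius greater than 1, then $g(U)$ preserves every $G_\gamma$.*

For fixed $L\ge1$, the terms of Eq. (16) with $l\ge L$ have absolute values summing to $O(n^{\gamma-L})\|\xi\|$. For $L\le l\le n/2$ this follows from $\binom nl\ge\binom nL$. For $l>n/2$ the factor $\theta^l$ is exponentially small.

Taking $L=1$, we see that the weighted absolute row sums of $U$ are $1+O(1/n)$. Given $\eta>0$, they are below $1+\eta$ for $n>n_0$. Now multiply the weight $(n+1)^\gamma$ by $\lambda^{n_0-n}$ for $n<n_0$, with $0<\lambda<1$. The new norm is equivalent to the old one. The row sums with $n>n_0$ do not increase. Those with $n\le n_0$ gain a factor at most $\lambda$, because $U$ is strictly lower triangular. For small $\lambda$ we obtain $\|U\|\le1+\eta$. For small $\eta$ the Taylor series of $g(U)$ then converges in norm.

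*Step 2: $A$ belongs to $G_\sigma$.*

For $|v|=1$ let $E_{v,\gamma}$ be the sequence $v^{-n}(n+1)^\gamma$. Its $l$-th term in Eq. (16) is

$$v^{-n}\,v^{l+1}\tilde c_l\,(n-l)^\gamma\Big/\binom nl .$$

For fixed $l$ this has an expansion in the sequences $E_{v,\gamma-l-i}$ with $i\ge0$. The expansion for $l=0$ starts with $vE_{v,\gamma}$. By the tail bound of Step 1, for any $p\ge1$,

$$(U-v)E_{v,\gamma}\in\mathrm{span}\{E_{v,\gamma-1},\dots,E_{v,\gamma-p+1}\}+G_{\gamma-p}.$$

Since $U$ preserves $G_{\gamma-p}$, induction on $p$ gives $(U-v)^pE_{v,\gamma}\in G_{\gamma-p}$.

By (ii), $1/B=g_j(u)(u-u_j)^{p_j}$ with $g_j$ as in Step 1. Hence $B(U)^{-1}$ maps the $j$-th term of Eq. (14) into $G_{\gamma_j-p_j}\subset G_\sigma$. It maps the remainder into $G_\sigma$ by Step 1.

*Step 3: if $A\in G_\sigma$, then $\rho_N[A]=O(v_N)$, where $v_n=\beta_0^nn!\,(n+1)^{s}$ and $s=\sigma+1$.*

For $m\le n/2$ one has $\binom nm\ge2^m$. Therefore

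$$\sum_{m=0}^nv_mv_{n-m}\le2^{|s|+1}v_n\sum_{m\ge0}(m+1)^{|s|}2^{-m}=\mathrm{const}\cdot v_n .$$

The coefficients of $a^n$ in $b$, in $A'$ and in $h=(A-a)/a^2$ are all $O(v_n)$. Thus $|[a^n]\,b(A')^2h^k|\le M^{k+1}v_n$, with $M$ independent of $n$ and $k$. Eq. (3) reads

$$\rho_N[A]=\sum_{k=0}^N\binom{-N-3}{k}\,[a^{N-k}]\,b(A')^2h^k .$$

For $k\le N$ the binomial coefficient is at most $(4N)^k/k!$ in modulus. Also $N!/(N-k)!\ge(N/e)^k$ and $(N+1)/(N-k+1)\le k+1$. Consequently

$$|\rho_N[A]|\le Mv_N\sum_{k\ge0}\frac{(4eM/\beta_0)^k(k+1)^{|s|}}{k!}=O(v_N).$$

By (i), $c_N=O(v_N)$ as well. Eqs. (4) and (9) now give Eq. (15), which proves (C).

**III.** We apply these results to the three Euclidean quantities of Ref. [1]. In the normalization (1), the Adler function is proportional to $1+D$. The polarized Bjorken sum rule (BjpSR) is proportional to $1-D$, and the non-polarized one (BjnSR) equals $1-\frac23D$. Flavour-singlet terms are omitted, as in Ref. [1]. The results for the BjpSR then hold for the Gross–Llewellyn Smith sum rule too.

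The functions (7) were calculated in Refs. [18,19]:

$$B_D=\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{P_k(u)^2},\qquad P_k(u)=k^2-(1-u)^2,\tag{17}$$

$$B_{Bjp}=\frac{e^{5u/3}(1+u/3)}{(1-u^2)(1-u^2/4)},\qquad B_{Bjn}=\frac{e^{5u/3}}{(1-u)(1-u^2/4)} .\tag{18}$$

For the $D$-function $(m_1,\dots,m_4)=(0.69177,\ 3.10345,\ 2.18004,\ 30.7398)$. The numbers needed in Eqs. (11)–(13) are

$$(\kappa_2,\kappa_3,\kappa_4)=\begin{cases}(2.6249,\ -3.5985,\ 12.261)& D,\\ (43/18,\ 2/27,\ 1369/108)&\text{BjpSR},\\ (3/2,\ 2,\ 27/4)&\text{BjnSR}.\end{cases}\tag{19}$$

Condition (ii) of (C) is evident for the functions (18). For the $D$-function we must exclude zeros in the closed unit disc. Write

$$B_D=\frac{64\,e^{5u/3}\,[1+S(u)]}{3(2-u)(1+u)^2(3-u)^2},\qquad S=\sum_{k\ge3}(-1)^k\,\frac k2\,\frac{P_2^2}{P_k^2}.$$

The function $S$ is holomorphic for $|u|<2$. On the unit circle, with $x=\mathrm{Re}\,u$,

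$$|P_2|^2=20+8x-12x^2\le\tfrac{64}3,\qquad |P_3|^2-4|P_2|^2=5-4x+16x^2>0,\qquad|P_k|\ge k^2-4 .$$

Since $8k/(k^2-4)^2=(k-2)^{-2}-(k+2)^{-2}$, the bound on the terms with $k\ge4$ telescopes:

$$|S|\le\frac38+\frac43\Big(\frac14+\frac19+\frac1{16}+\frac1{25}\Big)=\frac{5363}{5400}<1 .$$

By the maximum principle $1+S$ has no zeros for $|u|\le1$. So (ii) holds, and the pole at $u=-1$ has order exactly two.

Condition (i) and an expansion of the form (14), to any desired power of $1/n$, express the standard renormalon picture [20]. In this picture the $\overline{MS}$ $\beta$-function has no renormalons. The singularities nearest to the origin are $u=-1$ for the $D$-function and $u=\pm1$ for the sum rules. These properties have not been proved in QCD, and we take them as a hypothesis.

Let $\gamma$ be the largest exponent present in Eq. (14). We may then choose $\sigma=\gamma-2$ for the $D$-function and $\sigma=\gamma-1$ for the BjpSR. Relative to the leading growth of the coefficients, the error is

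$$\frac{|d_N-\hat d_N|}{\beta_0^NN!\,N^\gamma}=\begin{cases}O(N^{-2})&D,\\O(N^{-1})&\text{BjpSR}.\end{cases}\tag{20}$$

By (B), the absolute error for $R(s)$, $R_\tau$ and every other moment equals that for the $D$-function. For the BjnSR only the singularity at $u=1$ is suppressed, since $B_{Bjn}$ is regular at $u=-1$.

Any higher power of $1/N$ can also be reached. Let $\Phi=(1-u^2)^q$ and replace the right-hand side of Eq. (9) by $\delta_N[\Phi(U)A]-\delta_N[\Phi(U)a]$. This rule depends only on $A$, so it is consistent. The $f^N$ terms of the two series coincide and cancel in the difference. The series $\Phi(U)a$ lies in every $G_\gamma$, so the proof of (C) applies with $p_j+q$ in place of $p_j$. Below we use only $q=0$, the case singled out by (B).

**IV.** The following numbers are obtained by direct substitution in Eqs. (5), (11)–(13) and (19). The $\beta$-function coefficients are [21]

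$$\begin{aligned}\beta_0&=\tfrac{11}4-\tfrac16f,\qquad\beta_1=\tfrac{51}8-\tfrac{19}{24}f,\qquad\beta_2=22.3203-4.36892f+0.094039f^2,\\ \beta_3&=114.230-27.1339f+1.58238f^2+0.005857f^3 .\end{aligned}$$

For the $D$-function [4],

$$\begin{aligned}d_1&=1.98571-0.115295f,\qquad d_2=18.2427-4.21585f+0.086207f^2,\\ d_3&=135.792-34.4402f+1.87525f^2-0.010093f^3 .\end{aligned}\tag{21}$$

For the BjpSR [5],

$$\begin{aligned}d_1&=\tfrac{55}{12}-\tfrac13f,\qquad d_2=41.4399-7.60729f+0.177469f^2,\\ d_3&=479.447-123.391f+7.6975f^2-0.10374f^3 .\end{aligned}\tag{22}$$

For the BjnSR, Ref. [6] gives $(d_1,d_2,d_3)=(4.4167,\ 27.894,\ 243.65)$ at $f=3$ and $(3.9722,\ 20.072,\ 144.90)$ at $f=4$.

| Quantity | $f$ | $d_3$ exact | $\Omega_3$ | $\hat d_3$ |
|---|---|---|---|---|
| $D$ | 1 | 103.2 | 75.4 | 108.0 |
| | 2 | 74.3 | 49.7 | 74.9 |
| | 3 | 49.1 | 27.5 | 45.5 |
| | 4 | 27.4 | 8.4 | 19.7 |
| | 5 | 9.2 | −7.7 | −2.6 |
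| | 6 | −5.5 | −20.8 | −21.4 |
| BjpSR | 1 | 363.6 | 290.3 | 377.7 |
| | 2 | 262.6 | 203.7 | 273.9 |
| | 3 | 175.7 | 129.9 | 184.5 |
| | 4 | 102.4 | 68.2 | 108.7 |
| | 5 | 42.0 | 17.9 | 46.1 |
| | 6 | −6.2 | −21.4 | −4.0 |
| BjnSR | 3 | 243.7 | 199.7 | 256.2 |
| | 4 | 144.9 | 113.8 | 156.9 |

Table 1: The calculated $N^3LO$ coefficients, the ECH/PMS estimate of Ref. [1], and the estimate (12).

The new estimate is closer in thirteen of the fourteen cases, and the mean absolute error falls from 32 to 8. For $f=3$ the value $\hat d_3=45.5$ results whether one starts from $D$, $R(s)$ or $R_\tau$.

The third part of (B) also gives the flavour dependence in polynomial form. The residues at $\beta_0=0$ are $r_3=-1.99$ for the $D$-function and $r_3=24.96$ for the BjpSR. Removing the pole leaves

$$\begin{aligned}\bar d_3^{\,D}&=145.5-38.6f+1.888f^2-0.0101f^3,\\ \bar d_3^{\,Bjp}&=487.3-126.8f+7.721f^2-0.1037f^3 .\end{aligned}\tag{23}$$

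The $f^3$ terms agree with Eqs. (21) and (22) by construction. The $f^2$ terms agree within 1%, and the other four within 2–12%.

At the next order we insert the exact $d_3$ in Eq. (13).

| Quantity | $f$ | $\Omega_4$ | $\hat d_4$ |
|---|---|---|---|
| $D$ | 3 | 275 | 297 |
| | 4 | 152 | 73 |
| | 5 | 89 | −60 |
| BjpSR | 3 | 1557 | 1960 |
| | 4 | 820 | 1014 |
| | 5 | 325 | 361 |
| BjnSR | 3 | 2318 | 2761 |
| | 4 | 1203 | 1461 |

Table 2: Estimates of the $N^4LO$ coefficients from the ECH formula and from Eq. (13).

The continuation terms [1] add 307.8 to $d_4$ for $R_\tau$ and 79.7 for $R(s)$ with $f=5$. The corresponding $O(\alpha_s^5)$ corrections, relative to the parton result, are

$$(\delta R_\tau)_{N^4LO}\approx605\,a^5(M_\tau^2),\qquad(\delta R)_{N^4LO}\approx20\,a^5(s).\tag{24}$$

For the $D$-function at $f=3$ our value is compatible with those of Refs. [4,7–10]. For the BjpSR at $f=3$ it exceeds the ECH value by about a quarter, which a direct calculation can test.

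**V.** We close with the scope of these results. Statements (A) and (B) are exact at every order. Statement (C) is proved under its stated conditions, and its application to QCD rests on the renormalon hypothesis. None of them bounds the error at a given low order.

In particular, at $NNLO$ Eq. (11) does worse than $\Omega_2$ applied in the Euclidean region. For $f=3$ it gives 18.9, 31.3 and 35.0 for the $D$-function, BjpSR and BjnSR, against the exact 6.4, 20.2 and 27.9. Table 1 involves no fitting, but it is a comparison made after the fact, and its entries for different $f$ are correlated. For the single coefficient $d_3^D(f=3)$, the extrapolations of Refs. [7,22] give 52 and 50.1, which are closer than our value.

The entries of Table 2 remain estimates. Using $\bar d_4$ instead of $\hat d_4$ at $f=3$ would lower them by about 140 for the $D$-function and 100 for the BjpSR. An uncertainty of at least this size should be allowed, also in the coefficients of Eq. (24).

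Finally, the classification obtained in the proof of (B) is not limited to effective charges. The PMS formula, Padé approximants and conformal mappings all become independent of the spectral weight when they are applied to the reduced charge (8). With the same input, every consistent estimate arises from some rule applied to this one series.

**References**

[1] A.L. Kataev and V.V. Starshenko, hep-ph/9408395.

[2] P.M. Stevenson, Phys. Rev. D23 (1981) 2916.

[3] G. Grunberg, Phys. Lett. B95 (1980) 70; Phys. Rev. D29 (1984) 2315.

[4] P.A. Baikov, K.G. Chetyrkin and J.H. Kühn, Phys. Rev. Lett. 101 (2008) 012002.

[5] P.A. Baikov, K.G. Chetyrkin and J.H. Kühn, arXiv:1001.3606.

[6] K.G. Chetyrkin, with P.A. Baikov and J.H. Kühn, talk at Loops and Legs 2014. Numerical values as quoted by J. Blümlein, G. Falcioni and A. De Freitas, arXiv:1605.05541, Sec. 6.3.

[7] M. Beneke and M. Jamin, JHEP 09 (2008) 044.

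[8] D. Boito, P. Masjuan and F. Oliani, JHEP 08 (2018) 075.

[9] I. Caprini, Phys. Rev. D100 (2019) 056019.

[10] G. Abbas, D. Biswas, P. Dadhich and V. Singh, arXiv:2611.06824.

[11] M. Beneke, Phys. Lett. B307 (1993) 154.

[12] M. Beneke and V.M. Braun, Phys. Lett. B348 (1995) 513; M. Neubert, Phys. Rev. D51 (1995) 5924.

[13] G. Cvetič and C. Valenzuela, hep-ph/0608256.

[14] C.J. Maxwell and D.G. Tonge, hep-ph/9606392.

[15] D.E. Soper and L.R. Surguladze, Phys. Rev. D54 (1996) 4566.

[16] S.J. Brodsky, E. Gardi, G. Grunberg and J. Rathsman, hep-ph/0002065.

[17] P.M. Stevenson, arXiv:1210.7001.

[18] M. Beneke, Nucl. Phys. B405 (1993) 424; D.J. Broadhurst, Z. Phys. C58 (1993) 339.

[19] D.J. Broadhurst and A.L. Kataev, Phys. Lett. B315 (1993) 179; Phys. Lett. B544 (2002) 154.

[20] M. Beneke, hep-ph/9807443; M. Beneke, V.M. Braun and N. Kivel, hep-ph/9703389.

[21] T. van Ritbergen, J.A.M. Vermaseren and S.A. Larin, Phys. Lett. B400 (1997) 379.

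[22] G. Abbas, D. Biswas, P. Dadhich and V. Singh, arXiv:2601.11277.
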